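\documentclass[12pt,leqno]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\usepackage[explicit]{titlesec}
\titleformat{\section}{\large\scshape\raggedright}{\thesection.}{0.5em}{#1}[\titlerule]
\titlespacing{\section}{0pt}{8pt}{5pt}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{On the rate of quantum codes with small separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
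\maketitle

\begin{abstract}
Baspin, Guruswami, Krishna and Li proved that an $[[n,k,d]]$ stabilizer code whose connectivity graph has separation profile $O(r^c)$ satisfies $kd^{(1-c^2)/c}=O(n)$. They asked whether this is tight, and proposed a conjecture that would improve it to the Bravyi--Poulin--Terhal bound $kd^{2(1-c)/c}=O(n)$. We prove that their exponent is optimal for every $c\in(0,1)$, so that the conjecture is false. We also prove that for $c\geq 1/2$ and bounded degree, the Bravyi--Poulin--Terhal bound does hold when the separation profile is replaced by the $L^2$-Poincar\'e profile. We give an application to codes that are local in a planar graph or in a hyperbolic space.
\end{abstract}

\section{The results}

Consider a stabilizer code which encodes $k$ qubits into $n$ qubits with distance $d$. If its checks are local in $\Z^D$, then Bravyi, Poulin and Terhal \cite{BPT} showed that
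\begin{equation}\label{eq:BPT}
kd^{2/(D-1)}=O(n),
\end{equation}
and this bound is attained \cite{WB,LWH,LLH}. In this note we study which coarse property of $\Z^D$ is responsible for \eqref{eq:BPT}. The natural candidate is the size of its separators. We shall find the exact exponent which separators impose, and it is smaller than the one in \eqref{eq:BPT}.

A code will always come with a set of generators of its stabilizer group, called \emph{checks}. Its \emph{connectivity graph} has the qubits as vertices, two of them being adjacent if some check involves both. A family of codes is \emph{LDPC} if every check involves a bounded number of qubits, and every qubit is involved in a bounded number of checks. Following \cite{BST}, the \emph{separation profile} $\sep_X(r)$ of a graph $X$ is the least $s$ such that every subgraph $F$ with at most $r$ vertices can be cut into components of size at most $|F|/2$ by deleting at most $s$ vertices. For $\Z^D$ it is of order $r^c$ with $c=1-1/D$, and the exponent in \eqref{eq:BPT} equals $2(1-c)/c$. Here is our main result.

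\begin{theorem}\label{thm:main}
For every $c\in(0,1)$ there are a constant $C$ and an infinite LDPC family of CSS codes whose connectivity graphs satisfy $\sep(r)\leq Cr^c$ for all $r\geq1$, and whose parameters satisfy
\[
d\geq \frac{n^c}{C},\qquad k\geq \frac{n^{c^2}}{C(\log n)^{1-c}}.
\]
\end{theorem}

For instance, there are codes with separators of size $O(\sqrt r)$ at all scales and distance of order $\sqrt n$, like the toric code, which encode $n^{1/4-o(1)}$ qubits. In $\Z^2$ only a bounded number of qubits can be encoded at that distance.

Theorem \ref{thm:main} should be compared with the following upper bounds of Baspin, Guruswami, Krishna and Li. They improve the earlier bound $kd^{2(1-c)}=O(n)$ of Baspin and Krishna \cite{BK}.

\begin{theorem}[\cite{BGKL}]\label{thm:BGKL}
Let $c\in(0,1)$ and $\beta\geq 1$. If the connectivity graph of a stabilizer code with $k\geq1$ satisfies $\sep(r)\leq\beta r^c$ for all $r$, then $d=O(n^c)$ and $kd^{(1-c^2)/c}=O(n)$, where the constants depend only on $c$ and $\beta$.
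\end{theorem}

Our codes attain the first bound up to a constant, and the second up to a factor $(\log n)^{1-c}$. This determines the optimal exponent.

\begin{corollary}\label{cor:main}
Let $c\in(0,1)$ and $\gamma>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\gamma\leq (1-c^2)/c$;
\item[(ii)] every family of stabilizer codes with separation profile $O(r^c)$ satisfies $kd^\gamma=O(n)$;
\item[(iii)] every LDPC family of CSS codes with separation profile $O(r^c)$ satisfies $kd^\gamma=O(n)$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:BGKL} shows that (i) implies (ii), and (iii) is a special case of (ii). Applied to the codes of Theorem \ref{thm:main}, (iii) gives $c^2+c\gamma\leq1$, which is (i).
\end{proof}

The question whether Theorem \ref{thm:BGKL} is tight is raised in the introduction of \cite{BGKL}. That paper concludes with a graph-theoretic conjecture which would turn Theorem \ref{thm:BGKL} into a generalization of \eqref{eq:BPT}. Since $(1-c^2)/c<2(1-c)/c$, Corollary \ref{cor:main} disproves this conjecture.

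The generalization becomes true if separators are measured spectrally. For a finite graph $H$ with at least two vertices, let $\lambda(H)$ be the second smallest eigenvalue of its combinatorial Laplacian. The \emph{$L^2$-Poincar\'e profile} of Hume, Mackay and Tessera \cite{HMT} is
\[
\Lambda^2_X(r)=\sup\big\{|H|\sqrt{\lambda(H)}\ :\ H\subset X,\ 2\leq |H|\leq r\big\}.
\]
The separation profile is the $L^1$ analogue of this function, and the two have the same order for $\Z^D$ when $D\geq 2$.

\begin{theorem}\label{thm:spectral}
Let $c\in[1/2,1)$. If the connectivity graph of a stabilizer code has degree at most $\Delta$ and satisfies $\Lambda^2(r)\leq\beta r^c$ for all $r$, then
\[
kd^{2(1-c)/c}\leq Cn,
\]
where $C$ depends only on $c$, $\beta$ and $\Delta$.
\end{theorem}

Lu, Fu and Liu \cite{LFL} have given another extension of \eqref{eq:BPT}, in terms of an intrinsic dimension of the connectivity graph. Theorem \ref{thm:spectral} places no restriction on volume growth, as the examples of \S\ref{sec:application} show.

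Our starting point is the argument by which Tessera \cite{Te}, building on a lemma of Le Coz and Gournay \cite{CG}, proved that an amenable group with a regular map to $\HH^n\times\R^d$ has polynomial growth. He transfers a power bound on the separation profile along the regular map, and converts it into an isoperimetric bound by summing the cost of cutting over a geometric sequence of volumes. In the algorithmic literature this summation goes back to recursive separation, see \cite{Fr}, and in that form it underlies Theorem \ref{thm:BGKL}. We prove Theorem \ref{thm:spectral} by carrying out the summation in $\ell^2$, against an arbitrary weight on the edges. This yields two partitions of the qubits whose boundaries meet as rarely as those of two independently translated grids.

In $\ell^1$ the summation gives no such independence, and Theorem \ref{thm:main} exploits this. We subdivide a good quantum LDPC code as in \cite{LWH,LLH}; see also \cite{Po,WB}. These papers fill the squares of a $2$-complex with flat $h\times h$ grids. The new ingredient is a different filling (see \S\ref{sec:construction}). It still multiplies the distance by $h$, but it has very few short concentric circles. A subgraph can then be hard to cut only if it contains many long circles, which makes it large.

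We have not been able to remove the logarithm from Theorem \ref{thm:main}. It comes from the $\log h$ short circles needed to close up a disc with faces of bounded size.

\begin{question}
Is there a family of stabilizer codes with separation profile $O(r^c)$ and $d\to\infty$, for which $kd^{(1-c^2)/c}/n$ is bounded away from zero?
\end{question}

\section{An application to planar and hyperbolic codes}\label{sec:application}

A map between the vertex sets of two graphs is \emph{$K$-regular} if it sends adjacent vertices to vertices at distance at most $K$, and is at most $K$-to-one \cite{BST}. Say that a code is \emph{$K$-local} in a graph $X$ if its connectivity graph has a $K$-regular map to $X$. For $X=\Z^D$ this is the usual notion of a geometrically local code.

\begin{corollary}\label{cor:application}
Let $X$ be a graph of bounded degree, and consider the stabilizer codes that are $K$-local in $X$, for a fixed $K$.
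\begin{itemize}
\item[(i)] If $X$ is planar, or excludes some finite graph as a minor, then $kd^2=O(n)$.
\item[(ii)] If $X$ is quasi-isometric to $\HH^{D+1}$ with $D\geq3$, then $kd^{2/(D-1)}=O(n)$.
\item[(iii)] If $X$ is a Cayley graph of polynomial growth of degree $D\geq2$, then $kd^{2/(D-1)}=O(n)$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), every subgraph $H$ of $X$ satisfies $\lambda(H)=O(1/|H|)$ by \cite{ST,BLR}. Hence $\Lambda^2_X(r)=O(r^{1/2})$. In cases (ii) and (iii), $\Lambda^2_X(r)=O(r^{1-1/D})$ by \cite[Theorems 12 and 7]{HMT}. Poincar\'e profiles are monotone under $K$-regular maps, with constants depending only on $K$ and the degrees \cite[Theorem 1]{HMT}. So the connectivity graphs satisfy the same bounds. They also have bounded degree, and Theorem \ref{thm:spectral} applies.
\end{proof}

The exponent in (i) is attained by disjoint unions of planar surface codes. The exponent in (ii) is also optimal, because $\Z^D$ maps regularly to a horosphere of $\HH^{D+1}$ and \eqref{eq:BPT} is attained. In these two cases Theorem \ref{thm:BGKL} gives the smaller exponents $3/2$ and $(2-1/D)/(D-1)$.

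\begin{remark}
By (i), the codes of Theorem \ref{thm:main} with $c=1/2$ are not uniformly local in any planar graph of bounded degree, although they obey the planar separator theorem up to a constant.
\end{remark}

\section{The proof of the upper bound...}\label{sec:upper}

In this section $(V,E)$ is the connectivity graph of a code as in Theorem \ref{thm:spectral}. We write $A\preceq B$ if $A\leq CB$ for a constant $C$ depending only on $c,\beta,\Delta$. Since $k\leq n$, we may assume that $d$ is larger than any such constant.

A set of qubits is \emph{correctable} if its erasure can be corrected. We use only the following facts, all of which can be found in \cite[\S2 and \S3]{BGKL}. The first two come from \cite{BPT}.
\begin{itemize}
\item[(C1)] A subset of a correctable set is correctable. So is a union of disjoint correctable sets with no edges between them.
\item[(C2)] If $A$ and $B$ are correctable, then $k\leq|V\setminus(A\cup B)|$.
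\item[(C3)] If $\sep(r)\leq\beta' r^c$ for all $r$, then there is $\varepsilon_0=\varepsilon_0(\beta',c)>0$ such that every set with at most $(\varepsilon_0d)^{1/c}$ vertices and at most $d/4$ outside neighbours is correctable.
\end{itemize}

For $w:E\to[0,\infty)$ and $H\subset V$, let $\|w\|_H$ be the $\ell^2$-norm of $w$ on the edges with both ends in $H$, and put $\|w\|=\|w\|_V$. Let $w(A,B)$ be the total weight of the edges between $A$ and $B$. Theorem \ref{thm:spectral} rests on the following statement.

\begin{proposition}\label{prop:partition}
For every $w:E\to[0,\infty)$ there is a partition of $V$ into correctable sets, such that the edges joining distinct parts have total weight
\[
\preceq d^{-(1-c)/c}\,n^{1/2}\,\|w\|.
\]
\end{proposition}

We need two lemmas. The first is a weighted form of Cheeger's inequality.

\begin{lemma}\label{lem:cheeger}
Let $w:E\to[0,\infty)$. Every $H\subset V$ with $|H|\geq2$ has a partition $H=H_1\sqcup H_2$ with $|H_i|\geq|H|/4$ and $w(H_1,H_2)\preceq|H|^{c-1/2}\|w\|_H$.
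\end{lemma}

\begin{proof}
We may assume that $\|w\|_H^2=|H|$. For $x\in H$ put $m(x)=1+\sum w_e^2$, where the sum is over the edges of $H$ at $x$. Then $m(H)=3|H|$.

Let $H'\subset H$ have more than $3|H|/4$ vertices, and put $\lambda=\lambda(H')$, so that $\sqrt\lambda\preceq|H|^{c-1}$. Subtract a median from an eigenvector for $\lambda$, and take the positive or the negative part. This gives a nonzero $f\geq0$, supported on at most half of $H'$, with $\sum_{xy}(f(x)-f(y))^2\leq\lambda\sum_x f(x)^2$, the sums being over $H'$. Put $A_t=\{f^2>t\}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\int_0^\infty w(A_t,H'\setminus A_t)\,dt&=\sum_{xy}w_{xy}|f(x)^2-f(y)^2|\\
&\leq\Big(\lambda\sum_x f(x)^2\Big)^{1/2}\Big(2\sum_x (m(x)-1)f(x)^2\Big)^{1/2}\\
&\leq\sqrt\lambda\sum_x m(x)f(x)^2=\sqrt\lambda\int_0^\infty m(A_t)\,dt.
\end{align*}
Hence there is a nonempty $A\subset H'$ with $|A|\leq|H'|/2$ and $w(A,H'\setminus A)\preceq|H|^{c-1}m(A)$.

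Starting from $H'=H$, remove such sets $A$ until their union $H_1$ has at least $|H|/4$ vertices. Then $|H_1|\leq5|H|/8$, and $w(H_1,H\setminus H_1)\preceq|H|^{c-1}m(H)\preceq|H|^c$.
\end{proof}

Applying the lemma a bounded number of times with $w=1$ shows that $\sep(r)\preceq r^c$. So (C3) is available.

The second lemma lets us balance a cut with respect to an arbitrary measure. It is an edge-weighted variant of a theorem of Dvo\v r\'ak and Norin \cite{DN}. Put $\eta=1/(48(\Delta+1))$.

\begin{lemma}\label{lem:measure}
Let $H\subset V$, $w:E\to[0,\infty)$ and $M>0$. Assume that every $R\subset H$ with $|R|\geq2$ has a partition $R=R_1\sqcup R_2$ with $|R_i|\geq|R|/4$ and $w(R_1,R_2)\leq M$. Let $\nu$ be a probability measure on $H$ whose atoms are at most $\eta$. Then there is $U\subset H$ with
\[
\eta\leq\nu(U)\leq1-\eta\quad\text{and}\quad w(U,H\setminus U)\leq24(\Delta+1)M.
\]
\end{lemma}

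\begin{proof}
Put $N=24(\Delta+1)M$. Consider flows in $H$ for which each edge $e$ has capacity $w_e$, and each vertex $x$ supplies at most $N\nu(x)$ and absorbs at most $\delta$. By the max-flow min-cut theorem, the maximal value of such a flow is
\[
\min_{B\subset H}\big(N\nu(H\setminus B)+w(B,H\setminus B)+\delta|B|\big).
\]
This is continuous in $\delta$, vanishes for $\delta=0$, and equals $N$ for large $\delta$. Choose $\delta$ so that it equals $N/2$, and let $B$ realize the minimum. Then $\nu(B)\geq1/2$ and $w(B,H\setminus B)\leq N/2$. If $\nu(B)\leq1-\eta$ we take $U=B$. So assume that $\nu(H\setminus B)<\eta$.

Among the maximal flows, choose one that minimizes the sum of the absolute values of the flow on the edges. Let $R$ be the set of vertices which absorb exactly $\delta$. A maximal flow saturates every minimal cut, so $B\subset R$. In particular $|R|\geq2$. Moreover, no flow leaves a vertex $x\notin R$ along an edge. Otherwise we could follow it from $x$ to a vertex where it is absorbed, and absorb a little of it at $x$ instead, contradicting minimality.

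It follows that a vertex which is neither in $R$ nor adjacent to $R$ absorbs only its own supply. Such vertices lie outside $B$, so together they absorb less than $\eta N$. The other vertices number at most $(\Delta+1)|R|$. Therefore $(\Delta+1)\delta|R|\geq N/3$.

Split $R=R_1\sqcup R_2$ as in the hypothesis. The flow absorbed in $R_i$ is either supplied in $R_i$ or enters from the other part of $R$. Hence
\[
N\nu(R_i)\geq\frac{\delta|R|}4-M\geq\frac N{12(\Delta+1)}-M=2\eta N,
\]
and so $\nu(R_i\cap B)\geq\eta$ for $i=1,2$. Take $U=R_1\cap B$. An edge leaving $U$ either leaves $B$ or joins $R_1$ to $R_2$, so $w(U,H\setminus U)\leq N/2+M\leq N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
Let $H\subset V$, and let $\nu$ be a probability measure on $H$ with atoms at most $\eta$. On the edges of $H$ consider the weight $w'=1+|H|^{1/2}w/\|w\|_H$, with $w'=1$ if $\|w\|_H=0$. Then $\|w'\|_H\preceq|H|^{1/2}$. Since $c\geq1/2$, Lemma \ref{lem:cheeger} shows that Lemma \ref{lem:measure} applies to $w'$ with $M\preceq|H|^c$. We obtain a partition $H=H_1\sqcup H_2$ with $\nu(H_i)\geq\eta$ and
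\begin{equation}\label{eq:split}
|E(H_1,H_2)|\leq C_0|H|^c,\qquad w(H_1,H_2)\leq C_0|H|^{c-1/2}\|w\|_H,
\end{equation}
where $C_0\preceq1$.

Let $\tau,\varepsilon>0$ be small constants, to be fixed below. Put $r=(\varepsilon d)^{1/c}$ and $L=\tau r^{1-c}$. Define the \emph{size} of $H\subset V$ by
\[
s(H)=|H|+L\,|E(H,V\setminus H)|.
\]
This is the total mass of a measure on $H$, which gives each vertex mass $1$, plus $L$ for each edge joining it to $V\setminus H$. If $s(H)>r$ and $d$ is large, the atoms of this measure are at most $1+L\Delta\leq\eta s(H)$.

Start with the trivial partition of $V$. As long as some part $H$ has $s(H)>r$, split it as in \eqref{eq:split}, taking for $\nu$ the normalization of this measure. Since $Ls(H)^c\leq\tau s(H)$, if $C_0\tau\leq\eta/2$ then
\[
s(H_i)\leq(1-\eta)s(H)+LC_0s(H)^c\leq\rho\, s(H),\qquad\text{where }\rho=1-\eta/2.
\]
Let $S$ be the set of edges joining distinct parts of the final partition. The sum of the sizes of the final parts is $\Sigma=n+2L|S|$.

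For $j\geq0$ put $r_j=\rho^{-j}r$. The sets that were split and have size in $(r_j,r_{j+1}]$ are pairwise disjoint. Their sizes add up to at most $\Sigma$, because splitting a set does not decrease the total size. We now sum \eqref{eq:split} over these sets, and then over $j$. For the second inequality of \eqref{eq:split} we use $|H|^{c-1/2}\leq r_j^{c-1}s(H)^{1/2}$ and the Cauchy--Schwarz inequality. This gives
\begin{align*}
|S|&\leq C_0\sum_{j\geq0}r_j^{c-1}\,\Sigma=C_1r^{c-1}\Sigma,\\
w(S)&\leq C_0\sum_{j\geq0}r_j^{c-1}\,\Sigma^{1/2}\|w\|=C_1r^{c-1}\Sigma^{1/2}\|w\|,
\end{align*}
where $C_1=C_0/(1-\rho^{1-c})$. Fix $\tau$ with $C_0\tau\leq\eta/2$ and $C_1\tau\leq1/4$. The first inequality gives $\Sigma\leq n+\Sigma/2$, that is, $\Sigma\leq2n$. The second is then the required bound on $w(S)$.

Each final part has at most $(\varepsilon d)^{1/c}$ vertices, and at most $r/L=\varepsilon d/\tau$ edges leave it. If $\varepsilon=\min(\varepsilon_0,\tau/4)$, it is correctable by (C3).
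\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
For a partition $P$ of $V$ into correctable sets, let $Z_P$ be the set of vertices that have a neighbour in another part. By (C1) the set $V\setminus Z_P$ is correctable. So by (C2),
\begin{equation}\label{eq:two}
k\leq|Z_P\cap Z_{P'}|
\end{equation}
for any two such partitions $P$ and $P'$.

Let $u\in\ell^2(V)$ be the point of least norm in the convex hull of the functions $1_{Z_P}$. Averaging \eqref{eq:two} over $P$ and $P'$ gives $k\leq\|u\|^2$. By minimality, $\|u\|^2\leq\langle u,1_{Z_P}\rangle$ for every $P$. Take the partition $P$ given by Proposition \ref{prop:partition} for the weight $w_{xy}=u(x)+u(y)$. Since $\|w\|\preceq\|u\|$, we get
\[
\|u\|^2\leq\langle u,1_{Z_P}\rangle\preceq d^{-(1-c)/c}\,n^{1/2}\,\|u\|.
\]
Hence $k\leq\|u\|^2\preceq nd^{-2(1-c)/c}$.
\end{proof}

\section{... and the construction}\label{sec:construction}

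Fix $c\in(0,1)$ and put $\mu=(1-c)/c$. Logarithms are to base $2$.

A CSS code is a chain complex $\F_2^{V_2}\to\F_2^{V_1}\to\F_2^{V_0}$ with chosen bases. The elements of $V_1$ are the qubits, and those of $V_0$ and $V_2$ are the checks. Its dimension $k$ is that of $H_1$. Its distance is the least weight of a $1$-cycle which is not a boundary, or of a $1$-cocycle which is not a coboundary. The \emph{Tanner graph} has vertex set $V_0\sqcup V_1\sqcup V_2$, and joins each basis element to those occurring in its boundary.

We use one deep result: there is an infinite LDPC family of CSS codes whose dimension and distance are both at least a constant times the number of qubits \cite{PK,LZ}. Let $\mathcal C$ be a large member of this family, with $\kappa$ qubits, dimension $k_0$, distance $d_0$ and Tanner graph $\T$. We may assume that every qubit has a neighbour in both $V_0$ and $V_2$, and that no check is empty. Indeed, as $d_0>1$, a qubit violating this condition is fixed by a stabilizer of weight one, and it can be discarded without changing $k_0$ or $d_0$.

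In this section the constants in $\preceq$ and $O(\cdot)$ depend only on $c$ and on this family, and $A\approx B$ means $A\preceq B\preceq A$. Choose an integer $m$ such that, with $h=2^m$,
\begin{equation}\label{eq:kappa}
\kappa m\approx h^{1/\mu}.
\end{equation}
Put $\alpha=\mu(1-(\log m)/m)$. As $\kappa$ is large, we have $\max(\mu/2,\mu-1)\leq\alpha\leq\mu$.

\medskip
\noindent\textbf{The disc.} For an integer $0\leq y\leq h$, let $v(y)$ be the largest integer $v\leq m$ such that $2^v$ divides $y$. Set
\[
G(y)=m+\lceil\alpha(m-v(y))\rceil,\qquad g(y)=\min_{0\leq y'\leq h}\big(G(y')+|y-y'|\big).
\]
Then $g\geq m$ on $[0,h]$ and $g(0)=g(h)=m$. Extend $g$ by $g(h+i)=m-i$ for $1\leq i\leq m$. The function $g$ is $1$-Lipschitz and takes integer values.

The disc $\mathbb D$ consists of concentric circles, indexed by the \emph{levels} $y=0,\dots,h+m$. The circle at level $y$ is a cycle whose vertices have \emph{angles} in $2^{-g(y)}\Z/4\Z$. Two vertices with the same angle on consecutive levels are joined by a radial edge. The regions between consecutive radial edges are faces, with four or five sides. The last circle bounds one more face, with four sides. The boundary of $\mathbb D$ is the circle at level $0$. The angles $0,1,2,3$ divide it into four \emph{sides}, each with $h$ edges. The number of cells of $\mathbb D$ is
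\begin{equation}\label{eq:area}
\preceq h\,2^{m+\alpha m}=h^2(h/m)^\mu\approx h^{1+\mu}\kappa^\mu.
\end{equation}

\medskip
\noindent\textbf{The square complex.} We write $\sim$ for adjacency in $\T$. Any $x\in V_0$ and $z\in V_2$ have an even number of common neighbours. Group these neighbours into pairs, and call $\sigma=(x,q,z,q')$ a \emph{square} for each pair $\{q,q'\}$. Every path $x\sim q\sim z$ then lies in exactly one square $\sigma(x,q,z)$. There are $O(\kappa)$ squares.

Subdivide each edge of $\T$ into $h$ edges. For each square $\sigma$, attach a copy $\mathbb D_\sigma$ of $\mathbb D$ along its boundary, placing $x,q,z,q'$ at the angles $0,1,2,-1$. Call the resulting complex $Y$. It is the union of its discs, and its $1$-skeleton has bounded degree.

\medskip
\noindent\textbf{The code.} For $x\in V_0$, let $S_x$ be the disjoint union of the discs $\mathbb D_\sigma$ with $x\in\sigma$, glued to one another only along the sides $[x,q]$. It retracts by deformation onto the union of these sides, so it is contractible. For $q\in V_1$, let $T_q\subset Y$ be the tree formed by the sides $[q,z]$ with $z\in V_2$. We write $z_q$ for its leaf $z$. If $x\sim q$, there is a cellular map $j_{x,q}:T_q\to S_x$ which sends $[q,z]$ onto the corresponding side of $\mathbb D_{\sigma(x,q,z)}$.

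Let $\mathcal C'$ be the complex over $\F_2$ with the following basis and differential, where $\partial$ is the cellular boundary.
\begin{itemize}
\item Each cell $e$ of each $S_x$ has degree $\dim e$, and $\partial'e=\partial e$.
\item Each cell $e$ of each $T_q$ has degree $\dim e+1$, and $\partial'e=\partial e+\sum_{x\sim q}j_{x,q}(e)$.
\item Each $z\in V_2$ has degree $2$, and $\partial'z=\sum_{q\sim z}z_q$.
\end{itemize}
We have $\partial'\partial'=0$ on $T_q$, because the $j_{x,q}$ are chain maps. In $\partial'\partial'z$, the corner $z$ of each square containing $z$ occurs twice, so this vanishes too. Thus $\mathcal C'$ is a CSS code, and these codes form an LDPC family.

Every basis element $e$ of $\mathcal C'$ lies over a cell of $Y$. Let $p(e)$ be one of the vertices of that cell. The map $p$ is $O(1)$-to-one, and two qubits which share a check have images at distance at most $4$. By \eqref{eq:area}, the number $n$ of qubits of $\mathcal C'$ satisfies
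\begin{equation}\label{eq:n}
h\leq n\preceq(\kappa h)^{1+\mu}=(\kappa h)^{1/c}.
\end{equation}

Theorem \ref{thm:main} will follow from the next two propositions.

\begin{proposition}\label{prop:parameters}
The code $\mathcal C'$ has dimension $k_0$ and distance $d\succeq hd_0$.
\end{proposition}

\begin{proposition}\label{prop:separators}
Let $F$ be a subgraph of the $1$-skeleton of $Y$ with at most $r$ vertices, and let $\omega$ be a probability measure on its vertices. One can delete $O(r^c)$ vertices from $F$ so that every remaining component has measure at most $1/2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:parameters}]
Define $\pi:\mathcal C'\to\mathcal C$ by sending each vertex of $S_x$ to $x$, each vertex of $T_q$ to $q$, each $z\in V_2$ to itself, and all other basis elements to $0$. This is a chain map. Filter $\mathcal C'$ by adding first the $S_x$, then the $T_q$, then $V_2$, and filter $\mathcal C$ by degree. On the successive quotients, $\pi$ is the augmentation map of the contractible complexes $S_x$, $T_q$ and $\{z\}$. By the five lemma, $\pi$ induces an isomorphism in homology. In particular $\mathcal C'$ has dimension $k_0$.

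Define $\iota:\mathcal C\to\mathcal C'$ as follows. Let $\iota(x)$ be the vertex $x$ of $S_x$. Let $\iota(q)$ be the sum of the vertex $q$ of $T_q$ and of the edges of the sides $[x,q]\subset S_x$, for $x\sim q$. Let $\iota(z)$ be the sum of $z$, of the edges of the sides $[q,z]\subset T_q$ for $q\sim z$, and of the faces of the discs $\mathbb D_\sigma$ with $z\in\sigma$. Then $\partial'\iota(q)=\sum_{x\sim q}\iota(x)$. In $\partial'\iota(z)$ the leaves $z_q$ cancel, as do the sides of the discs which contain $z$. What remains is $\sum_{q\sim z}\iota(q)$. So $\iota$ is a chain map. Since $\pi\iota$ is the identity, the transpose $\iota^*$ induces an isomorphism in cohomology.

Both $\pi$ and $\iota^*$ send a qubit $e$ of $\mathcal C'$ either to $0$, or to one qubit of $\mathcal C$. That qubit is equal or adjacent in $\T$ to a corner of any disc containing $p(e)$. Consequently, a set of qubits lying over $O(1)$ discs has an image of weight $O(1)$.

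For $1\leq j<h$, let $\Gamma_j$ consist of the vertices of $Y$ at level $j$, together with the vertices at levels at most $j$ whose angle is $\pm j/h$ or $\pm(1+j/h)$. These angles occur on all levels up to $h$, because $g\geq m$ there. Hence each component of the $1$-skeleton of $Y$ minus $\Gamma_j$ lies either in one disc, or in the union of the discs containing one vertex of $\T$. Also, each vertex of $Y$ belongs to at most two of the sets $\Gamma_j$.

Let $\gamma$ be a $1$-cycle of $\mathcal C'$ which is not a boundary. We view it as a set of qubits, and call two of them adjacent if they share a check of degree $0$. Let $\gamma_j$ be the set of $e\in\gamma$ such that $p(e)$ is within distance $4$ of $\Gamma_j$. Each component $P$ of $\gamma\setminus\gamma_j$ lies over $O(1)$ discs, so $\pi(P)$ has weight $O(1)$. If $P$ is not adjacent to $\gamma_j$, then $P$ is a cycle. In that case $\pi(P)$ is a cycle of weight less than $d_0$, hence a boundary. The number of components adjacent to $\gamma_j$ is $O(|\gamma_j|)$. So the nontrivial class of $\pi(\gamma)$ has a representative of weight $O(|\gamma_j|)$, and therefore $|\gamma_j|\succeq d_0$. Each qubit belongs to $O(1)$ of the sets $\gamma_j$. Summing over $j$ gives $|\gamma|\succeq hd_0$.

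The same argument, using the checks of degree $2$ and the map $\iota^*$, applies to cocycles.
\end{proof}

We turn to Proposition \ref{prop:separators}. The function $g$ was designed to have the following two properties, which say that short circles are rare.

\begin{lemma}\label{lem:count}
Let $i\geq0$ be real.
\begin{itemize}
\item[(a)] If $b\in\R$ and $W$ is an interval of levels on which $g>b$, then $O(2^{i/\alpha})$ levels $y\in W$ satisfy $g(y)\leq b+i$.
\item[(b)] In total, $O(m2^{i/\mu})$ levels $y$ satisfy $g(y)\leq m+i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The levels above $h$ contribute at most $i+1$, so assume that $W\subset[0,h]$. Let $y\in W$ satisfy $g(y)\leq b+i$, and write $g(y)=G(y')+|y-y'|$.

If $y'\notin W$, let $y''$ be the endpoint of $W$ lying between $y'$ and $y$. Then $b<g(y'')\leq g(y)-|y-y''|$, so $|y-y''|<i$. This accounts for at most $2i+2$ levels.

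Suppose that $y'\in W$. Let $y_0$ maximize $v$ on $W$, and put $t=v(y_0)-v(y')\geq0$. Since $G(y_0)\geq g(y_0)>b$, we have $G(y')>b+\alpha t-1$. Hence $|y-y'|\leq i+1-\alpha t$. The interval $W$ has length at most $2^{v(y_0)+1}$, so for each $t$ there are at most $2^{t+1}+1$ choices of $y'$. The number of such levels $y$ is therefore at most
\[
\sum_{0\leq t\leq(i+1)/\alpha}(2^{t+1}+1)\big(2(i+1-\alpha t)+1\big)\preceq2^{i/\alpha}.
\]

(b) There are $m$ levels above $h$. By (a) with $b=m-1$, the levels in $[0,h]$ contribute $O(2^{u})$, where $u=\min(i/\alpha,m)$. Finally,
\[
u=\frac\alpha\mu\,u+\Big(1-\frac\alpha\mu\Big)u\leq\frac i\mu+\log m.\qedhere
\]
\end{proof}

Let $\mathbb D^+$ be the subgraph of the $1$-skeleton of $\mathbb D$ spanned by the vertices with angle in $[0,2]$. We first treat this half disc.

\begin{lemma}\label{lem:disc}
The conclusion of Proposition \ref{prop:separators} holds for subgraphs $F$ of $\mathbb D^+$.
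\end{lemma}

\begin{proof}
Put $J=r^c$, so that $r=J^{1+\mu}$. For $i\in\Z$, call a level $y$ \emph{$i$-short} if $2^{g(y)-i}\leq J$. An \emph{$i$-box} is the set of vertices with angle in $I$ and level in $W$, where $I\subset\R$ is a closed interval of length $2^{-i}$, and $W$ is a maximal interval of levels none of which is $i$-short.

If $i$ is very negative, then $\mathbb D^+$ is an $i$-box. If $i$ is large, there are no $i$-boxes. Let $i$ be the least integer such that no $i$-box has measure greater than $1/2$. Choose an $(i-1)$-box $B$ with $\omega(B)>1/2$, defined by intervals $I$ and $W$. Let $I^+$ be the interval with the same centre as $I$ and twice its length, and divide it into eight intervals of length $2^{-i-1}$.

Choose an angle $\theta$ uniformly in one of these eight intervals. Let $F_y$ be the number of vertices of $F$ at level $y$. The expected number of circle edges of $F$ which have level in $W$ and pass over $\theta$ is at most
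\[
\sum_{y\in W}\min\big(1,F_y2^{i+1-g(y)}\big)\leq2J+\#\{y\in W:\ 2^{g(y)-i}\leq r/J\}.
\]
On $W$ we have $g>b$, where $b=i-1+\log J$. Since $r/J^2=J^{\mu-1}\leq J^\alpha$, the levels counted on the right satisfy $g(y)\leq b+1+\alpha\log J$. By Lemma \ref{lem:count}(a), there are $O(J)$ of them.

So we can choose non-dyadic angles $\theta_1<\dots<\theta_8$, one in each of the eight intervals, such that $O(J)$ edges of $F$ with level in $W$ pass over them. Delete one endpoint of each of these edges.

Let $y_0$ be a median of the level under $\omega$. Let $y_-\leq y_0\leq y_+$ be the $i$-short levels nearest to $y_0$ on either side, when they exist. Delete all vertices of $F$ with angle in $I^+$ whose level is $y_-$, $y_+$, or one of the at most two levels adjacent to $W$. All of these levels are $i$-short, so each contributes at most $4J+1$ vertices.

A remaining component which misses $B$ has measure less than $1/2$. A component which meets $B$ has its levels in $W$, and its angles between some $\theta_j$ and $\theta_{j+1}$. It therefore avoids the levels $y_\pm$. If it lies below $y_-$ or above $y_+$, its measure is at most $1/2$ by the choice of $y_0$. Otherwise it is contained in an $i$-box, since $\theta_{j+1}-\theta_j\leq2^{-i}$. Its measure is then at most $1/2$ by the choice of $i$.
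\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:separators}]
Put $J=r^c$ and $t=r/J=J^\mu$. We first delete $O(J)$ vertices so that every component of $F$ lies in $O(1)$ discs.

For a non-dyadic $\theta\in(0,1)$, let $E_\theta$ be the set of circle edges of $Y$ which pass over one of the angles $\pm\theta$ and $\pm(1+\theta)$. Once $E_\theta$ is removed, every component lies in the union of the discs containing one vertex of $\T$. The set $E_\theta$ contains four edges of each circle. If $\theta$ is uniform, an edge at level $y$ belongs to $E_\theta$ with probability $2^{-g(y)}$.

Suppose that $t\geq h$. By Lemma \ref{lem:count}(b) and \eqref{eq:kappa}, the number of circles of $Y$ with $2^{g(y)}\leq t$ is
\[
\preceq\kappa m\,(t/h)^{1/\mu}\preceq t^{1/\mu}=J.
\]
On the other circles, the expected number of edges of $F$ in $E_\theta$ is $O(r/t)=O(J)$. So for some $\theta$, only $O(J)$ edges of $F$ are in $E_\theta$. We delete one endpoint of each.

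Suppose that $t<h$, so that $r/h\leq J$. Some level in $[1,h]$ contains at most $r/h$ vertices of $F$, and we delete them. The components above this level lie in single discs. Below it we have $2^{g(y)}\geq h$. So for some $\theta$, only $O(r/h)$ edges of $F$ below this level are in $E_\theta$. Again we delete one endpoint of each.

It remains to cut the component $F'$ of measure greater than $1/2$, if there is one. Represent angles in $[-2,2]$, and send the vertex of any disc with angle $\theta$ and level $y$ to the vertex of $\mathbb D^+$ with angle $|\theta|$ and level $y$. This is compatible with the gluings, and defines a graph homomorphism $\phi$ from the $1$-skeleton of $Y$ to $\mathbb D^+$. It is $O(1)$-to-one on $F'$. Apply Lemma \ref{lem:disc} to $\phi(F')$ and the normalized image of $\omega|_{F'}$, and delete from $F'$ the preimage of the resulting set. This removes $O(J)$ more vertices, and leaves components of measure at most $\omega(F')/2$.
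\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be a set of at most $r$ qubits of $\mathcal C'$. Let $F$ be the subgraph of $Y$ spanned by the vertices within distance $2$ of $p(A)$. It has $O(r)$ vertices. Let $\omega$ be the image under $p$ of the uniform measure on $A$, and let $S\subset F$ be the set of $O(r^c)$ vertices given by Proposition \ref{prop:separators}. Delete from $A$ the $O(r^c)$ qubits $e$ such that $p(e)$ is within distance $2$ of $S$. If two remaining qubits share a check, their images are joined by a path in $F\setminus S$. So every remaining component has at most $|A|/2$ qubits. This proves that $\sep(r)\preceq r^c$ for the connectivity graph of $\mathcal C'$.

By Proposition \ref{prop:parameters} and \eqref{eq:n}, we have $d\succeq\kappa h\succeq n^c$. By \eqref{eq:kappa}, we have $\kappa^{1-c}\approx h^c/m^{1-c}$. Since $m\leq\log n$, it follows that
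\[
k\succeq\kappa\approx\frac{(\kappa h)^c}{m^{1-c}}\succeq\frac{n^{c^2}}{(\log n)^{1-c}}.
\]
Letting $\mathcal C$ range over the large members of the good family gives the required codes.
\end{proof}

\end{document}
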